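\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tu}{\tilde u}

\begin{document}

\title{The Hamza--Zaag Lyapunov functional and blow-up rate from a single energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof that the functional of Hamza and Zaag decreases along solutions of perturbed subconformal wave equations. Once the unknown is divided by a suitable function of time, this functional is an ordinary energy with monotone coefficients. A second choice of that function yields the space-time bounds at once, and from them we derive the blow-up rate.
\end{abstract}

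\section{Introduction}

We are concerned with blow-up for the equation
\begin{equation}\label{u}
u_{tt}=\Delta u+|u|^{p-1}u+f(u)+g(u_t),\qquad x\in\R^N,\ t>0,
\end{equation}
with data in the uniformly local space $H^1_{loc,u}\times L^2_{loc,u}$. Here $1<p<1+\frac4{N-1}$, and the locally Lipschitz functions $f$ and $g$ obey
\begin{equation}\label{fg}
|f(\xi)|\le M(1+|\xi|^q),\qquad |g(\xi)|\le M(1+|\xi|),\qquad 0\le q<p.
\end{equation}
(A negative $q$ reduces to $q=0$ by enlarging $M$.)

We keep the framework of Hamza and Zaag \cite{HZ}, in which the local Cauchy theory is given: solutions exist, are unique, propagate at speed at most one, and persist while their norm stays bounded. A blow-up solution then has a maximal domain $D_u=\{0\le t<T(x)\}$, where $T$ is $1$-Lipschitz. A point $x_0$ is \emph{non characteristic} if, for some $\delta_0\in(0,1)$,
\begin{equation}\label{cone}
\{(x,t)\neq(x_0,T(x_0)):\ 0\le t\le T(x_0)-\delta_0|x-x_0|\}\subset D_u.
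\end{equation}

For $f=g=0$, Merle and Zaag \cite{MZ1,MZ2} showed that $u$ grows at such a point like the solutions of $u''=u^p$. Their starting point was a Lyapunov functional found by Antonini and Merle \cite{AM}. Killip, Stovall and Visan \cite{KSV} later streamlined that analysis in their work on the Klein--Gordon equation. The functional and the rate for \eqref{u} are due to Hamza and Zaag \cite{HZ}. Our purpose is to prove their two theorems more simply.

For $0<T_0\le T(x_0)$, the similarity variables are
\[
y=\frac{x-x_0}{T_0-t},\qquad s=-\log(T_0-t),\qquad w_{x_0,T_0}(y,s)=(T_0-t)^{\frac2{p-1}}u(x,t).
\]
On the unit ball $B$ we use the notation
\begin{gather*}
\alpha=\frac2{p-1}-\frac{N-1}2>0,\qquad b=\frac{2(p+1)}{(p-1)^2},\qquad \sigma=1-|y|^2,\qquad \rho=\sigma^\alpha,\\
A\xi=\xi-(y\cdot\xi)y,\qquad Dz=2y\cdot\nabla z+\frac{p+3}{p-1}z,\qquad \dv_\rho\Phi=\frac1\rho\dv(\rho\Phi).
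\end{gather*}
Then $w=w_{x_0,T_0}$ solves
\begin{equation}\label{w}
w_{ss}+Dw_s-\dv_\rho(A\nabla w)+bw=|w|^{p-1}w+e^{-\frac{2ps}{p-1}}f\big(e^{\frac{2s}{p-1}}w\big)+G,
\end{equation}
where
\[
G=e^{-\frac{2ps}{p-1}}g\Big(e^{\frac{(p+1)s}{p-1}}\big(w_s+y\cdot\nabla w+\tfrac2{p-1}w\big)\Big).
\]
Let $\mathcal H$ be the space of pairs $(w_1,w_2)$ with $\int_B(w_2^2+\sigma|\nabla w_1|^2+w_1^2)\rho\,dy<\infty$. Put $F(\xi)=\int_0^\xi f$ and $\gamma=\min(\frac12,\frac{p-q}{p-1})$. The functionals of \cite{HZ} are
\begin{align*}
E_0(w)&=\int_B\Big(\frac12w_s^2+\frac12A\nabla w\cdot\nabla w+\frac b2w^2-\frac{|w|^{p+1}}{p+1}\Big)\rho\,dy,\\
I(w)&=-e^{-\frac{2(p+1)s}{p-1}}\int_BF\big(e^{\frac{2s}{p-1}}w\big)\rho\,dy,\\
H(w)&=e^{\frac{p+3}{2\gamma}e^{-\gamma s}}\Big(E_0(w)+I(w)-e^{-\gamma s}\int_Bww_s\rho\,dy\Big)+\theta e^{-2\gamma s}.
\end{align*}
The main theorem of \cite{HZ} reads as follows.

\begin{theo}[Lyapunov functional]\label{T1}
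There are $S_0$ and $\theta$, depending only on $N,p,q,M$, with the following property. If $s_0\in\R$ and $w$ solves \eqref{w} with $(w,w_s)\in C([s_0,\infty),\mathcal H)$, then for $s_2>s_1\ge\max(s_0,S_0)$,
\begin{equation}\label{lyap}
H(w(s_2))-H(w(s_1))\le-\alpha\int_{s_1}^{s_2}\!\!\int_Bw_s^2\frac{\rho}{1-|y|^2}\,dy\,ds.
\end{equation}
\end{theo}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The proof in \cite{HZ} differentiates $E_0+I$ and $\int ww_s\rho$ separately, estimates nine error terms, reconstructs the energy on the right-hand side, and applies an integrating factor. The same scheme is followed in later work, from \cite{HS} to the recent \cite{HZ26}.

Here we write $w=\lambda(s)v$ with $\lambda$ increasing. Apart from the term $\theta e^{-2\gamma s}$ and the small contribution of $F$, the functional becomes
\[
\lambda^{-\frac{p-1}2}\times(\text{quadratic energy of }v)-\lambda^{\frac{p-1}2}\int_B\frac{|v|^{p+1}}{p+1}\rho\,dy.
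\]
The variation of each coefficient makes this expression decrease. The energy identity for $v$ is therefore enough. No virial identity or integrating factor is needed, and all error terms are estimated pointwise.

\item The functional $H$, and the idea of dominating errors of size $e^{-2\gamma s}$ by a gain of size $e^{-\gamma s}$, belong to \cite{HZ}. Our multiplier $v_s$ is a combination of the two used there. The substitution $u=e^{mt}v$ with constant $m$ is a classical device in the concavity method; see \cite{KL} and \cite[Section 3]{K}.

\item We adopt two conventions that are tacit in \cite{HZ}. First, an inequality such as \eqref{lyap} presupposes that the integrals defining the functional converge at $s_1$ and $s_2$, as they do when $w(s_i)\in H^1(B)$. Second, solutions satisfy the local identities obtained by multiplying the equation by the solution and its first derivatives, in the sense of distributions. This holds for classical solutions and for their limits in $C(H^1_{loc}\times L^2_{loc})$. By mollification it also holds whenever $|u|^p$ is locally in $L^1_tL^2_x$, which is automatic for $N\le3$. No integration by parts up to $\partial B$ is assumed.
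\end{enumerate}

The function $\lambda$ can be chosen quite freely, and this also shortens the proof of the second theorem of \cite{HZ}.

\begin{theo}[Blow-up rate]\label{T2}
There are $\hat S_0(N,p,q,M)$ and $\e_0(N,p)>0$ with the following property. Let $u$ solve \eqref{u} and let $x_0$ satisfy \eqref{cone}. Set $T=T(x_0)$, $\hat s_0=\max(\hat S_0,-\log\frac T4)$ and $t_0=T-e^{-\hat s_0}$.

\noindent i) For $s\ge\hat s_0$,
\[
\e_0\le\|w_{x_0,T}(s)\|_{H^1(B)}+\|\partial_sw_{x_0,T}(s)\|_{L^2(B)}\le K.
\]
ii) For $t\in[t_0,T)$, with $\tau=T-t$ and all norms taken in $L^2(B(x_0,\tau))$,
\[
\e_0\le\tau^{\frac2{p-1}-\frac N2}\big(\|u(t)\|+\tau\|u_t(t)\|+\tau\|\nabla u(t)\|\big)\le K.
\]
The constant $K$ depends only on $N,p,q,M,\delta_0,\hat s_0$ and the norm of $(u,u_t)(t_0)$ in $H^1\times L^2(B(x_0,e^{-\hat s_0}/\delta_0))$.
\end{theo}

\noindent{\bf Remark.} In \cite{HZ}, the space-time bound behind this theorem takes a further virial argument and nine more estimates, and the conclusion is then referred to \cite{MZ2}. Here that bound is a second instance of the inequality which gives Theorem \ref{T1}. To pass from time averages to a fixed time, we follow \cite{MZ2,KSV} in using nearby light cones and the Gagliardo--Nirenberg inequality. Thanks to the trace theorem and a cutoff, a plain finite cover by balls suffices.

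\medskip
Theorem \ref{T1} is proved in Section 2 and Theorem \ref{T2} in Section 3.

\section{A family of Lyapunov functionals for equation \eqref{w}}

We first prove a monotonicity formula that contains Theorem \ref{T1}, and then read off a space-time bound from it. The positive constants $c$ and $C$ depend only on $N,p,q,M$.

\subsection{The monotonicity formula}

Let $\eta\in(0,1]$, and let $\e(s)$ be a Lipschitz function on $[s_0,\infty)$ such that
\begin{equation}\label{adm}
e^{-\gamma s}\le\e\le\eta,\qquad|\e'|\le\e,\qquad\int_{s_0}^\infty\e\,ds\le\eta.
\end{equation}
In particular $s_0\ge0$. Put $\lambda(s)=\exp(-\int_s^\infty\e)$, so that $\lambda'=\e\lambda$ and $e^{-1}\le\lambda\le1$. Define
\begin{align*}
H_\e(s)&=\lambda^{-\frac{p+3}2}\Big(E_0(w)+I(w)-\e\int_Bww_s\rho\,dy\Big),\\
X(w)&=w_s^2+\sigma|\nabla w|^2+w^2+|w|^{p+1}.
\end{align*}

\begin{pro}\label{P}
There is $\eta=\eta(N,p,q,M)\in(0,1]$ such that, for $\e$ as in \eqref{adm}, $w$ as in Theorem \ref{T1} and $s_2>s_1\ge s_0$,
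\begin{equation}\label{mono}
H_\e(s_2)-H_\e(s_1)+\int_{s_1}^{s_2}\!\!\int_B\Big(\alpha\frac{w_s^2}\sigma+c\,\e X(w)\Big)\rho\,dy\,ds\le C\int_{s_1}^{s_2}\e^2ds.
\end{equation}
\end{pro}

\begin{proof}
Note that $Ay=\sigma y$ and $A\xi\cdot\xi\ge\sigma|\xi|^2$. Since $\frac{p+3}{p-1}=N+2\alpha$ and $\dv_\rho y=N+2\alpha-2\alpha/\sigma$, we also have
\begin{equation}\label{D}
z\,Dz=2\alpha\frac{z^2}\sigma+\dv_\rho(z^2y).
\end{equation}

\emph{Step 1: the energy identity.} Set $w=\lambda v$ and $\mu=\lambda^{\frac{p-1}2}$. Then $w_s=\lambda(v_s+\e v)$, so $X:=X(v)$ is comparable to $X(w)$, and $w_s^2-2\e ww_s=\lambda^2(v_s^2-\e^2v^2)$. Hence
\[
H_\e=\int_Bh\rho\,dy,\qquad h=\frac Q{2\mu}-U(s,v),
\]
where
\begin{gather*}
Q=v_s^2+A\nabla v\cdot\nabla v+(b-\e^2)v^2,\\
U=\mu\frac{|v|^{p+1}}{p+1}+W,\qquad W(s,v)=\lambda^{-\frac{p+3}2}e^{-\frac{2(p+1)s}{p-1}}F\big(e^{\frac{2s}{p-1}}\lambda v\big).
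\end{gather*}
Subscripts on $U$ and $W$ denote partial derivatives in the variables $(s,v)$. Dividing \eqref{w} by $\lambda$ gives
\begin{gather*}
v_{ss}+Dv_s-\dv_\rho(A\nabla v)+(b-\e^2)v=\mu U_v+R,\\
R=\lambda^{-1}G-2\e v_s-\e Dv-(\e'+2\e^2)v.
\end{gather*}
Multiply by $v_s$, and use \eqref{D} and $\mu'=\frac{p-1}2\e\mu$:
\begin{equation}\label{id}
\mu\,\partial_sh+2\alpha\frac{v_s^2}\sigma+\frac{p-1}4\e Q+\mu U_s=Rv_s-\e\e'v^2+\dv_\rho\Phi,
\end{equation}
with $\Phi=v_sA\nabla v-v_s^2y$.

\emph{Step 2: a pointwise inequality.} Assume $\eta^2\le b/2$. The constants in this step do not depend on $\eta$. By \eqref{fg}, $|F(\xi)|+|\xi f(\xi)|\le C(1+|\xi|^{q+1})$, so
\begin{equation}\label{W}
|W|+|W_s|\le Ce^{-\frac{2(p-q)s}{p-1}}(1+|v|^{q+1})\le C\e^2(1+|v|^{p+1}).
\end{equation}
As $U_s=\frac{p-1}{2(p+1)}\e\mu|v|^{p+1}+W_s$, it follows that
\[
\frac{p-1}4\e Q+\mu U_s\ge2c\,\e X-C\e^2(1+X).
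\]
Next, \eqref{fg} and $e^{-s}\le\e$ give $|R|\le C\e(1+|v|+|v_s|+|\nabla v|)$, whence
\[
Rv_s-\e\e'v^2\le\frac\alpha2\frac{v_s^2}\sigma+\frac{\sigma R^2}{2\alpha}+\e^2v^2\le\frac\alpha2\frac{v_s^2}\sigma+C\e^2(1+X).
\]
Insert both bounds in \eqref{id} and divide by $\mu\in[e^{-\frac{p-1}2},1]$:
\begin{equation}\label{ineqv}
\partial_sh+\frac{3\alpha}2\frac{v_s^2}\sigma+2c\,\e X\le C\e^2(1+X)+\dv_\rho(\Phi/\mu).
\end{equation}
To express the dissipation in terms of $w$, observe that $w_s^2\le\frac32v_s^2+3\e^2v^2$. Moreover, \eqref{D} gives a pointwise form of the Hardy inequality used in \cite{MZ1,HZ}:
\[
\alpha\frac{v^2}\sigma+\dv_\rho(v^2y)=v\,Dv-\alpha\frac{v^2}\sigma\le\frac{\sigma(Dv)^2}{4\alpha}\le CX.
\]
Add $3\e^2$ times this to \eqref{ineqv}, and fix $\eta$ so small that the resulting term $C\e^2X$ is at most $c\,\e X$. With $\Psi=\Phi/\mu-3\e^2v^2y$, we obtain
\begin{equation}\label{ineqw}
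\partial_sh+\alpha\frac{w_s^2}\sigma+c\,\e X\le C\e^2+\dv_\rho\Psi.
\end{equation}

\emph{Step 3: integration.} Let $\psi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Integrate \eqref{ineqw} against $\psi(n\sigma)\rho$ over $B\times[s_1,s_2]$. Since
\[
\mu\,y\cdot\Psi\le\sigma v_s\,y\cdot\nabla v-|y|^2v_s^2\le\tfrac14\sigma^2|\nabla v|^2,
\]
the divergence contributes
\[
\int_{s_1}^{s_2}\!\!\int_B2n\psi'(n\sigma)\,(y\cdot\Psi)\rho\,dy\,ds\le C\int_{s_1}^{s_2}\!\!\int_{\{\sigma\le2/n\}}\sigma|\nabla v|^2\rho\,dy\,ds.
\]
The right-hand side tends to $0$ as $n\to\infty$, by the definition of $\mathcal H$. The other terms converge by dominated or monotone convergence, and \eqref{mono} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Define $S_0$ by $e^{-\gamma S_0}=\gamma\eta/2$. The function $\e=e^{-\gamma s}$ satisfies \eqref{adm} on $[\max(s_0,S_0),\infty)$. For this choice $\lambda=\exp(-e^{-\gamma s}/\gamma)$, so $H=H_\e+\theta e^{-2\gamma s}$. The right-hand side of \eqref{mono} equals $\frac C{2\gamma}(e^{-2\gamma s_1}-e^{-2\gamma s_2})$. Thus \eqref{lyap} holds for every $\theta\ge C/(2\gamma)$.
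\end{proof}

\subsection{A space-time bound in similarity variables}

To bound $H_\e$ from below, we place the vertex of the cone strictly under the blow-up graph. This idea comes from \cite{AM}.

\begin{cor}\label{C}
Let $u$ solve \eqref{u}, let $0<T_1<T(x_1)$ and let $w=w_{x_1,T_1}$. If $s_*\ge s_0\ge\max(S_0,-\log T_1)$, then
\[
\int_{s_*}^{s_*+1}\!\!\int_BX(w)\rho\,dy\,ds\le C\big(1+\|(w,w_s)(s_0)\|_{H^1\times L^2(B)}\big)^{p+1}.
\]
\end{cor}

\begin{proof}
The closed backward light cone with vertex $(x_1,T_1)$ is a compact subset of $D_u$. Hence $(w,w_s)$ is continuous in $H^1\times L^2(B)$, and
\[
\int_B|w|^{p+1}dy=e^{-(2\alpha+1)s}\int_{B(x_1,T_1-t)}|u|^{p+1}dx\longrightarrow0\qquad(s\to\infty).
\]
The function
\[
\e(s)=e^{-\gamma s}+\frac\eta4e^{-|s-s_*|}
\]
satisfies \eqref{adm} and is at least $\eta/(4e)$ on $[s_*,s_*+1]$. From $Q\ge0$ and \eqref{W} we get $H_\e(s)\ge-C-C\int_B|w|^{p+1}dy$. By Sobolev's embedding, $H_\e(s_0)$ is bounded by the right-hand side of the claim. Now take $s_1=s_0$ and let $s_2\to\infty$ in \eqref{mono}.
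\end{proof}

\section{Bounds on the solution at a non characteristic point}

We now prove Theorem \ref{T2}. The letter $K$ denotes constants with the dependence stated there. Take $\hat S_0\ge S_0$, fix $t\in[t_0,T)$, and set
\[
\tau=T-t,\qquad\tu(y,r)=\tau^{\frac2{p-1}}u(x_0+\tau y,t+\tau r).
\]
At $r=0$ and $s=-\log\tau$ we have $w_{x_0,T}=\tu$ and $\partial_sw_{x_0,T}=\tu_r-y\cdot\nabla\tu-\frac2{p-1}\tu$. So the quantities in i) and ii) are both comparable, with constants depending only on $N$ and $p$, to
\[
\mathcal N=\|(\tu,\tu_r)(0)\|_{H^1\times L^2(B)}.
\]
The rescaled equation is
\begin{equation}\label{resc}
\tu_{rr}=\Delta\tu+|\tu|^{p-1}\tu+f_\tau(\tu)+g_\tau(\tu_r),
\end{equation}
where, by \eqref{fg},
\[
|f_\tau(\xi)|\le\nu(1+|\xi|^p),\qquad|g_\tau(\xi)|\le\nu(1+|\xi|),\qquad\nu=2Me^{-2\gamma\hat S_0}.
\]
We take $\hat S_0$ so large that $\nu\le1$. Then $P(\xi)=\frac{|\xi|^{p+1}}{p+1}+\int_0^\xi f_\tau$ satisfies $|P(\xi)|\le\nu+2|\xi|^{p+1}$. For a weight $\varphi(y)$, the local energy
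\[
\mathcal E(r)=\int\Big(\frac12\big(\tu_r^2+|\nabla\tu|^2+\tu^2\big)-P(\tu)\Big)\varphi^2dy
\]
obeys
\begin{equation}\label{loc}
\mathcal E'=\int\big(\tu+g_\tau(\tu_r)\big)\tu_r\varphi^2dy-2\int\varphi\,\tu_r\nabla\tu\cdot\nabla\varphi\,dy.
\end{equation}
Let $d=(1-\delta_0)/3$ and $\Omega=B(0,1+d)$.

\begin{pro}[Bound on a cylinder]\label{cyl}
We have
\[
\int_0^d\!\!\int_\Omega\big(\tu_r^2+|\nabla\tu|^2+\tu^2+|\tu|^{p+1}\big)\,dy\,dr\le K.
\]
\end{pro}

\begin{proof}
For $a\in\overline\Omega$, put $x_1=x_0+\tau a$ and $T_1=t+2d\tau$. Since $2d+\delta_0(1+d)<1$, we have $T_1+\delta_0|x_1-x_0|<T$. By \eqref{cone}, $T_1<T(x_1)$. Furthermore,
\[
B(x_1,T_1-t_0)\subset B(x_0,e^{-\hat s_0}/\delta_0),\qquad2d\,e^{-\hat s_0}\le T_1-t_0\le e^{-\hat s_0}.
\]
Thus, for $w=w_{x_1,T_1}$ and $s_0=-\log(T_1-t_0)\ge\hat s_0$, the norm of $(w,w_s)(s_0)$ in $H^1\times L^2(B)$ is at most $K$. Apply Corollary \ref{C} with $s_*=-\log(2d\tau)$. In the formula
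\[
\tu(y,r)=(2d-r)^{-\frac2{p-1}}\,w\Big(\frac{y-a}{2d-r},\,-\log\big(\tau(2d-r)\big)\Big),
\]
the set $B(a,d/2)\times[0,d]$ is mapped into $B(0,\frac12)\times[s_*,s_*+1]$, where $\sigma$ and $\rho$ are bounded below. This gives the claim with $B(a,d/2)$ in place of $\Omega$. Finally, $\Omega$ is covered by a number of such balls that depends only on $N$ and $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Upper bound.} Fix $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B$. Proposition \ref{cyl} and \eqref{loc} give $\int_0^d(|\mathcal E|+|\mathcal E'|)\,dr\le K$, hence $\mathcal E(0)\le K$.

Let $m=\frac{2N}{N-1}$ if $N\ge2$, and $m=2p$ if $N=1$. The Sobolev trace theorem for $H^1(\Omega\times(0,d))$ gives $\|\tu(0)\|_{L^m(\Omega)}\le K$, and in particular $\|\tu(0)\|_{L^2(\Omega)}\le K$. Because $p<1+\frac4{N-1}$, the exponent $\ell=\frac m{p-1}$ exceeds $\max(1,\frac N2)$, so $\beta=\frac N{2\ell}<1$.

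At $r=0$, put $Y=\int(\tu_r^2+|\nabla\tu|^2+\tu^2)\varphi^2dy$, which is finite. The H\"older and Gagliardo--Nirenberg inequalities yield
\begin{align*}
\int|\tu|^{p+1}\varphi^2dy&\le\|\tu\|_{L^m(\Omega)}^{p-1}\|\varphi\tu\|_{L^{2\ell/(\ell-1)}}^2\\
&\le K\|\nabla(\varphi\tu)\|_{L^2}^{2\beta}\|\varphi\tu\|_{L^2}^{2-2\beta}\le K(1+Y)^\beta.
\end{align*}
Together with $\mathcal E(0)\le K$, this gives $Y\le K(1+Y)^\beta$. Therefore $Y\le K$, and so $\mathcal N\le K$.

\emph{Lower bound.} This is the usual small data argument; compare \cite[Lemma 3.1]{MZ2}. Suppose that $\mathcal N<\e_1\le1$. The same inequality then holds on $B(0,L)$ for some $L\in(1,1+d)$. Extend the data from this ball to $\R^N$, with $H^1\times L^2$ norm at most $C(N)\e_1$, and let $z$ be the corresponding solution of \eqref{resc}. Its squared norm in $H^1_{loc,u}\times L^2_{loc,u}$ is equivalent to
\[
Z(r)=\sup_{a\in\R^N}\int\big(z_r^2+|\nabla z|^2+z^2\big)e^{-2|y-a|}dy.
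\]
Apply \eqref{loc} to $z$ with $\varphi=e^{-|y-a|}$, and bound $\int|z|^{p+1}\varphi^2$ by Sobolev's embedding on unit balls. For $r\le2$ within the lifespan of $z$, we find
\[
Z(r)\le C_1\Big(\e_1^2+\nu+Z(r)^{\frac{p+1}2}+\int_0^rZ\Big),\qquad C_1=C_1(N,p).
\]
If $\nu\le\e_1^2$, Gronwall's lemma gives $Z\le4C_1e^{4C_1}\e_1^2$ for as long as $C_1Z^{\frac{p-1}2}\le\frac12$. Choose $\e_1=\e_1(N,p)$ small, and then $\hat S_0$ so large that $\nu\le\e_1^2$. By continuity the bound persists, so $z$ exists up to $r=2$.

By finite speed of propagation, $z$ extends $\tu$ to the whole cone $\{r\ge0,\ |y|<L-r\}$. This cone is a neighborhood of $(0,1)$, the point that corresponds to $(x_0,T(x_0))$. This contradicts the maximality of $D_u$. Hence $\mathcal N\ge\e_1$, and Theorem \ref{T2} follows.
\end{proof}

\end{document}
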